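# CLOSEST RETURNS HAVE NO LIMIT LAW IN FRACTIONAL DIMENSION.

Claude

*Autonomous unpublished manuscript*

**Abstract**: We prove that the closest return of an orbit to a typical point can have a limit law, under any affine normalization, only if the dimension of the invariant measure is an integer. The sole assumption is that entrance times in small balls have the order of magnitude suggested by Kac's lemma. The result applies to all rapidly mixing systems and to all ergodic hyperbolic SRB measures, and gives a negative answer to a question of Collet whenever their dimension is fractional. On a surface, an SRB measure with a limit law must be absolutely continuous. The proof extends Marstrand's density theorem from measures to random closed sets.

## I. INTRODUCTION.

The theory of extremes owes its usefulness to universality. After an affine change of scale, the largest of many observations is expected to follow one of three laws, so that a few fitted parameters predict events which have not yet been seen. This programme has been carried over to chaotic dynamics, where it also serves to measure the dimension of attractors. The book [LF] describes both the theory and the applications. We show here that the expected convergence fails when the dimension is not an integer.

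Let $\Omega$ be a smooth connected Riemannian manifold of dimension $m$, with distance $d$ and open balls $B(x,r)$. Let $(Y_j)_{j\ge0}$ be a stationary sequence of random points of $\Omega$ with common distribution $\mu$. The main example is $Y_j=T^j(y)$, where $T$ is a map preserving $\mu$ and $y$ has distribution $\mu$. For $x\in\Omega$ put
$$
Z_n^x=\max_{0\le j<n}\big(-\log d(x,Y_j)\big),\qquad 
D(x)=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r},
$$
the dimension $D(x)$ being defined when the limit exists in $[0,\infty]$.

Collet [C] asked whether, for typical $x$, the variables $Z_n^x$ converge in distribution after an affine normalization. He proved that $Z_n^x-\log n$ tends to Gumbel's law for the absolutely continuous invariant measures of a class of non uniformly hyperbolic interval maps.

Entrance times in balls have since been shown to be asymptotically exponential for many systems, including the Hénon attractor ([D], [CC], [PS], [SB]). This gives a limit for $\mathbb P(Z_n^x\le u_n)$ when the levels are defined implicitly by $n\mu(B(x,e^{-u_n}))\to t$ (see [FFT]). For absolutely continuous measures these levels are asymptotically affine in $\log t$, and Collet's question has a positive answer. For singular measures this argument leaves the question open (see for instance [GHN]). Classical extreme value laws have been fitted numerically to such measures in [LFTV]. On the other hand, del Amo, Datseris and Holland [ADH] found in a series of examples that the regular variation of $\mu(B(x,r))$, on which these fits rely, can fail.

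We allow a very weak notion of convergence. Fix an increasing sequence of positive integers $(n_k)$ with bounded ratios $n_{k+1}/n_k$, for example $n_k=k$ or $n_k=2^k$. We say that *there is a limit law at $x$* if there are numbers $a_k>0$ and $b_k\in\mathbb R$ such that
$$
(Z^x_{n_k}-b_k)/a_k
$$
converges in distribution to a non constant real random variable. The normalization and the limit may depend on $x$. The limit need not be a classical law, and log-periodic corrections are allowed.

Let $\tau(x,r)=\inf\{j\ge0:Y_j\in B(x,r)\}$. Our basic hypothesis concerns a point $x$ in the support of $\mu$.

**H1** *There is a number $L\ge1$ such that*
$$
\lim_{t\to\infty}\ \limsup_{r\to0}\ \mathbb P\Big(\tau(x,Lr)>\frac{t}{\mu(B(x,r))}\Big)=0 .
$$

This is only a bound on the order of magnitude of the entrance time. Visits may occur in clusters, and nothing is assumed about the measure of annuli.

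Recall that a *tangent measure* of $\mu$ at $x$ is a non zero vague limit of multiples of the images of $\mu$ under the maps $r^{-1}\exp_x^{-1}$, along a sequence $r\to0$. Our main result is the following.

**Theorem I.1.** *For $\mu$ almost every $x$ the following holds. If* **H1** *is satisfied at $x$ and there is a limit law at $x$, then $D(x)$ exists and is an integer. If this integer is positive, $\mu$ has a tangent measure at $x$ whose support is a linear subspace of dimension $D(x)$.*

We apply it under either of two standard hypotheses. Below, $\|\cdot\|$ is the sum of the sup norm and the Lipschitz constant.

**H2** *The support of $\mu$ is compact, and for every $p$ there is a constant $C_p$ such that for all Lipschitz functions $\phi,\psi$ and all $j\ge1$*
$$
\big|\mathrm{Cov}\big(\phi(Y_0),\psi(Y_j)\big)\big|\le C_p\,j^{-p}\,\|\phi\|\,\|\psi\| .
$$

**H3** *The manifold $\Omega$ is compact, $Y_j=T^j(y)$ for a $C^2$ diffeomorphism $T$, and $\mu$ is ergodic, has positive entropy and has no zero Lyapunov exponent. Moreover $\mu$ is either an SRB measure or an equilibrium measure of a Hölder continuous potential.*

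No rate of mixing is required in **H3**. Under this hypothesis $D(x)$ exists and is constant almost everywhere [BPS].

**Theorem I.2.** *Assume* **H2** *or* **H3**. *Then at $\mu$ almost every $x$ where $D(x)$ exists and is not an integer, there is no limit law.*

This applies to the Hénon attractors of Benedicks and Carleson, which satisfy **H2** by [BY] and have $1<D<2$. It also applies to the time one map of the classical Lorenz attractor, which satisfies **H2** by [AM] and has $2<D<3$ (see [AGP] for the dimension formula).

For an SRB measure as in **H3**, let $h$ be the entropy and $e$ the rate of volume contraction, that is, minus the sum of all the exponents. Let $\lambda$ be the smallest absolute value of a negative exponent.

**Corollary I.3.** *Let $\mu$ be an SRB measure satisfying* **H3** *and $\min(h,e)<\lambda$. This inequality always holds on a surface. Then either $\mu$ is absolutely continuous with respect to volume, or at $\mu$ almost every point there is no limit law.*

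Gumbel's law is known to hold for absolutely continuous invariant measures of Anosov diffeomorphisms ([D], [PS]). Hence the SRB measure of a $C^2$ Anosov diffeomorphism of a surface has a limit law at almost every point *if and only if* it is absolutely continuous. The same equivalence holds in every dimension for $C^2$ diffeomorphisms which are $C^1$ close to a volume preserving Anosov diffeomorphism, since $e$ is then small. For singular measures of integer dimension, Theorem I.1 gives a necessary condition, but we do not decide the question in general.

For independent $Y_j$, Theorem I.1 contains Marstrand's theorem [Mar]: if $r^{-D}\mu(B(x,r))$ has a positive finite limit on a set of positive measure, then $D$ is an integer. More generally, when entrance times are exponential, the question concerns only the measure and is accessible to the methods of Marstrand and Preiss [P]. We borrow from that theory the use of repeated blow-ups, of supports lying in a half space and of Gaussian barycentres (see [KP] and [Mat, Chapter 14]). Under **H1**, however, the law of $Z_n^x$ is not determined by $\mu$. The probability of hitting a set is only subadditive, and a new density theorem is needed.

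In section II we show that a limit law must have an exponential tail. The density theorem is proven in section III, and Theorem I.1 in section IV. In section V we verify **H1** and derive the applications.

## II. ESTIMATES FOR THE TAIL OF A LIMIT LAW.

Passing to a subsequence which does not depend on $x$, we assume from now on that
$$
2\le n_{k+1}/n_k\le\Lambda
$$
for some constant $\Lambda$. In this section $x$ is a fixed point of the support of $\mu$ satisfying **H1**. We write
$$
p_n(u)=\mathbb P(Z_n^x>u)=\mathbb P\big(\tau(x,e^{-u})<n\big),\qquad \Phi(u)=\mu(B(x,e^{-u})),\qquad \ell=\log L .
$$
The function $\Phi$ is positive and non increasing.

**Lemma II.1.** *For all real $u$ and all $n'\ge n\ge1$,*
$$
p_n(u)\le n\Phi(u),\qquad p_n(u)\le p_{n'}(u)\le 2\,\frac{n'}{n}\,p_n(u). \tag{II.1}
$$
*For every $\epsilon>0$ there is a number $t(\epsilon)\ge1$ such that for all $u$ and $n$*
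$$
n\Phi(u)\ge t(\epsilon)\quad\Longrightarrow\quad p_n(u-\ell)\ge1-\epsilon . \tag{II.2}
$$
*There is a constant $0<c<1$ such that for all $u$ and $n$*
$$
p_n(u-\ell)\ge c\,\min\big(1,n\Phi(u)\big). \tag{II.3}
$$

**Proof.** The inequalities (II.1) follow from stationarity, since $n'$ consecutive times are covered by at most $2n'/n$ blocks of length $n$.

By **H1**, (II.2) holds with some constant $t$ for all $u$ larger than or equal to some $u_\epsilon$. Replace $t$ by $t/\Phi(u_\epsilon)$. If $u<u_\epsilon$, the assumption in (II.2) now gives $n\Phi(u_\epsilon)\ge t$. Hence $p_n(u-\ell)\ge p_n(u_\epsilon-\ell)\ge1-\epsilon$.

For (II.3), let $t=t(1/2)$ and $n'=\lceil t/\Phi(u)\rceil\le 2t/\Phi(u)$. If $n\ge n'$, then $p_n(u-\ell)\ge1/2$. If $n<n'$, then (II.1) gives $p_n(u-\ell)\ge n/(4n')\ge n\Phi(u)/(8t)$. ∎

**Lemma II.2.** *Assume $p_{n_k}(u_k)$ converges to a number in $(0,1)$. Then $u_k\to\infty$. If moreover $(\log n_k)/u_k\to D\in[0,\infty]$ as $k$ runs over the multiples of some integer $q$, then $D(x)=D$.*

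**Proof.** By (II.1) and (II.2) there is a constant $C$ such that for large $k$
$$
n_k\Phi(u_k)\ge C^{-1},\qquad n_k\Phi(u_k+\ell)\le C .
$$
The second inequality forces $u_k\to\infty$. Given a large $u$, let $k$ and $k'$ be the largest multiples of $q$ with $u_k+\ell\le u$ and $u_{k'}<u$ respectively. Then
$$
\frac{\log n_k-\log C}{u_{k+q}+\ell}\le\frac{-\log\Phi(u)}{u}\le\frac{\log n_{k'+q}+\log C}{u_{k'}} .
$$
Both bounds tend to $D$, because $\log n_{k+q}/\log n_k\to1$. ∎

The next result replaces the classical theorem on the three extremal types, which is not available without some independence.

**Proposition II.3.** *Assume that there is a limit law at $x$, and that we have neither $D(x)=0$ nor $D(x)=\infty$. Then the normalization can be chosen so that $b_k\to\infty$ and the following holds.*

*(i) The limit $W$ satisfies $C^{-1}e^{-s}\le\mathbb P(W>s)\le Ce^{-s}$ for some $C$ and all $s\ge0$.*

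*(ii) The limit points of $(1/a_k)$ in $[0,\infty]$ form an interval. If this interval is a single point $D$, then $D(x)=D$.*

**Proof.** The point $x$ is not an atom, so $Z_n^x$ is almost surely finite. Let $W_k=(Z^x_{n_k}-b_k)/a_k$ and $G(s)=\mathbb P(W>s)$. Adding to $b_k$ a fixed multiple of $a_k$, we may assume that $G$ is continuous at $0$ and $0<G(0)<1$. Lemma II.2 shows that $b_k\to\infty$ and that, for every $q$,
$$
b_k/k\ \text{ tends neither to $0$ nor to $\infty$ along the multiples of $q$.} \tag{II.4}
$$
Since $W$ is not constant, we can fix $s_1<s_2$ and $\epsilon>0$ such that for large $k$
$$
\mathbb P(W_k<s_1)>2\epsilon,\qquad \mathbb P(W_k>s_2)>2\epsilon . \tag{II.5}
$$

*Step 1: comparison of two times.* For $q\ge1$ let
$$
M_{k,q}=\frac{n_{k+q}}{n_k}\in[2^q,\Lambda^q],\qquad g_{k,q}(s)=\frac{a_{k+q}\,s+b_{k+q}-b_k}{a_k}.
$$
By Lemma II.1, the variable $V_k=g_{k,q}(W_{k+q})=(Z^x_{n_{k+q}}-b_k)/a_k$ satisfies
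$$
\mathbb P(W_k>s)\le\mathbb P(V_k>s)\le2M_{k,q}\,\mathbb P(W_k>s),
$$
$$
\mathbb P(V_k>s-\ell/a_k)\ge c\min\big(1,M_{k,q}\,\mathbb P(W_k>s)\big).
$$
The first line shows that $(V_k)$ is tight. By (II.5) there are then bounded points, one below $s_1$ and one above $s_2$, whose images under $g_{k,q}$ are bounded. Hence for fixed $q$ the coefficients of $g_{k,q}$ are bounded. In particular $b_{k+q}-b_k=O(a_k)$, and (II.4) implies that
$$
a_k\ \text{ does not tend to $0$ along the multiples of $q$.} \tag{II.6}
$$

We call *limit triple of order $q$* any limit $(g,M,a)$ of $(g_{k,q},M_{k,q},a_k)$ along a subsequence. Here $g(s)=\alpha s+\beta$ with $\alpha\ge0$, and $a\in[0,\infty]$. For such a triple,
$$
G(s)\le\mathbb P(g(W)>s)\le 2M\,G(s), \tag{II.7}
$$
$$
\mathbb P(g(W)>s-\ell/a)\ge c\min\big(1,M\,G(s)\big)\qquad\text{if }a>0 . \tag{II.8}
$$
These inequalities hold outside a countable set of $s$, hence everywhere by right continuity.

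*Step 2: $G$ never vanishes.* Suppose that the essential supremum $s_*$ of $W$ is finite, and let $v_k=a_ks_*+b_k$. By (II.7) every limit map $g$ fixes $s_*$. Therefore $v_{k+1}-v_k=o(a_k)$.

Let $\eta=(s_2-s_1)/4$. By (II.1), the numbers $n_k\Phi(v_k-\eta a_k)$ are bounded away from zero. By (II.2) we can fix $q$ so that for large $k$
$$
\mathbb P\big(Z^x_{n_{k+q}}>v_k-\eta a_k-\ell\big)\ge1-\epsilon .
$$
On the other hand $\mathbb P(Z^x_{n_{k+q}}>v_k+\eta a_k)\le2\Lambda^q\,\mathbb P(W_k>s_*+\eta)$, which tends to zero. So $Z^x_{n_{k+q}}$ lies with probability at least $1-2\epsilon$ in an interval of length $2\eta a_k+\ell$. By (II.5),
$$
a_{k+q}\le \frac{a_k}{2}+\frac{\ell}{s_2-s_1}.
$$
The sequence $(a_k)$ is therefore bounded. Hence $v_{k+1}-v_k\to0$ and $b_k=o(k)$, which contradicts (II.4).

*Step 3: all limit maps are translations.* Since $W$ is unbounded above, (II.7) gives $\alpha>0$ and $G(g^{-1}(s))\ge G(s)$. If $\alpha<1$, the iterates $g^{-j}(s)$ of a large $s$ tend to $+\infty$, which is incompatible with $G(s)>0$. Thus $\alpha\ge1$.

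Fix $s_0$ with $G(s_0)<c$. For $s\ge s_0$, (II.7) and (II.8) give
$$
G(g(s))\ge\frac{G(s)}{2M},\qquad\text{and}\qquad G\big(g(s)+\ell/a\big)\le\frac{G(s)}{cM}\quad\text{if }a>0. \tag{II.9}
$$
Fix $q_0$ with $c\,2^{q_0}\ge2$. We claim that some limit triple of order $q_0$ has $a>0$ and $\alpha=1$.

By (II.6) there is $\delta>0$ such that $a_k\ge\delta$ for infinitely many multiples $k$ of $q_0$. If the claim fails, compactness gives $\alpha_0>1$ such that, for large $k$, $a_k\ge\delta$ implies $a_{k+q_0}\ge\alpha_0a_k$. Then $a_k$ grows exponentially along the multiples of $q_0$. Choose a continuity point $s<0$ of $G$ with $G(s)<1$. By Lemma II.2, $a_ks+b_k\to\infty$, so $b_k\ge|s|a_k$ for large $k$. This contradicts (II.4) and proves the claim.

For the triple just found, the second inequality in (II.9) shows that $G$ decays at least exponentially. A limit triple of any order with $\alpha>1$ would give, by iteration of the first inequality, a lower bound on $G$ by a negative power of $s$. Hence $\alpha=1$ for all limit triples. In particular $a_{k+1}/a_k\to1$, and the limit points of $(1/a_k)$ form an interval.

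*Step 4: the rate of decay.* Let $\kappa_-$ and $\kappa_+$ be the lower and upper limits of $-s^{-1}\log G(s)$ as $s\to\infty$. For a limit triple of order $q\ge q_0$ with $a>0$, (II.9) gives $\beta+\ell/a>0$ and, by iteration,
$$
\kappa_-\ge\frac{\log(cM)}{\beta+\ell/a},\qquad\text{and}\qquad\kappa_+\le\frac{\log(2M)}{\beta}\quad\text{if }\beta>0 .
$$
By (II.6) and a diagonal argument, there is a single subsequence producing limit triples $(s+\beta_q,M_q,a)$ of all orders $q$, with $a>0$. We have $2\le M_{q+1}/M_q\le\Lambda$. Since $G$ never vanishes and $G(s_0+\beta_q+\ell/a)\le1/(cM_q)$, we get $\beta_q\to\infty$. Letting $q\to\infty$ above, we find $0<\kappa_-=\kappa_+<\infty$.

Multiplying all the $a_k$ by a constant, we may assume that this common value is one. Then every limit triple of order $q\ge q_0$ with $a>0$ satisfies
$$
\log(cM)-\ell/a\le\beta\le\log(2M). \tag{II.10}
$$
In particular $\beta_q=\log M_q+O(1)$. Assertion (i) now follows from (II.9) at $s=s_0$ and the monotonicity of $G$.

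Finally assume that $a_k\to a$. We have $a>0$ by (II.6). By (II.10), for each $q\ge q_0$ and all large $k$,
$$
b_{k+q}-b_k=a_k\,(\log n_{k+q}-\log n_k)\,\big(1+O(1/q)\big),
$$
with a constant independent of $q$. Summing along progressions of step $q$, and then letting $q\to\infty$, we get $b_k/\log n_k\to a$. Lemma II.2 gives $D(x)=1/a$. ∎

## III. A DENSITY THEOREM FOR RANDOM CLOSED SETS.

Let $\mathcal F$ be the set of non empty closed subsets of $\mathbb R^m$, with the topology of pointwise convergence of the functions $\mathrm{dist}(\cdot,F)$. We recall some standard facts (see [Mo]). The space $\mathcal F$ is metrizable and locally compact, and it is exhausted by the compact sets $\{\mathrm{dist}(0,F)\le r\}$. Its point at infinity is the empty set. The sets $F$ meeting a given open set form an open subset of $\mathcal F$, and those meeting a given compact set form a compact subset.

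All measures in this section are Radon measures, and their convergence is vague convergence.

Fix $D>0$ and $C\ge1$. Let $\nu$ be a measure on $\mathbb R^m$ with support $S$, and let $Q$ be a measure on $\mathcal F$. We say that $(\nu,Q)$ is a *uniform pair* if the following holds.

**U1** *$Q(F\cap K\ne\emptyset)\le\nu(K)$ for every compact set $K$.*

**U2** *For all $r>0$ and $z\in S$, we have $\nu(B(z,r))\le Cr^D$. For all $r>0$, we have $Q(\mathrm{dist}(0,F)\le r)\ge C^{-1}r^D$.*

**U3** *For every $z\in S$, the functions $\mathrm{dist}(z,F)$ and $\mathrm{dist}(0,F)$ have the same distribution under $Q$.*

One should think of $F$ as a cluster of visits to a small region. Marstrand's setting is the case where $Q$ is the image of $\nu$ under $z\mapsto\{z\}$.

For a uniform pair we have $0\in S$, and $Q$ almost every $F$ is contained in $S$. Moreover
$$
C^{-1}r^D\le\nu\big(\overline B(z,r)\big)\le Cr^D\qquad(z\in S,\ r>0). \tag{III.1}
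$$

**Lemma III.1.** *Let $\nu_k\to\nu$ on $\mathbb R^m$ and $Q_k\to Q$ on $\mathcal F$.*

*(a) Every point of $\mathrm{supp}\,\nu$ is the limit of a sequence $z_k\in\mathrm{supp}\,\nu_k$.*

*(b) If $z_k\to z$, the distribution of $\mathrm{dist}(z_k,F)$ under $Q_k$ converges on $[0,\infty)$ to that of $\mathrm{dist}(z,F)$ under $Q$.*

*(c) If for large $k$ the pairs $(\nu_k,Q_k)$ satisfy* **U1** *for all compact subsets of an open set $U$, then so does $(\nu,Q)$.*

**Proof.** Assertion (a) follows from the lower semicontinuity of the measure of open sets.

For (b), let $\chi$ be continuous with compact support in $[0,\infty)$. The functions $\chi(\mathrm{dist}(z_k,\cdot))$ are supported in a fixed compact subset of $\mathcal F$, and converge uniformly to $\chi(\mathrm{dist}(z,\cdot))$.

For (c), let $O$ be a bounded open neighbourhood of $K$ with $\overline O\subset U$. Then
$$
Q(F\cap K\neq\emptyset)\le\liminf_k Q_k(F\cap O\ne\emptyset)\le\limsup_k\nu_k(\overline O)\le\nu(\overline O),
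$$
and we let $O$ shrink to $K$. ∎

By **U1** and **U2**, every sequence of uniform pairs has a convergent subsequence. The limit is a uniform pair, by Lemma III.1 and the semicontinuity of the measure of open and compact sets.

Given $z\in S$ and $\delta>0$, take the images of $\nu$ and $Q$ under $y\mapsto(y-z)/\delta$ and multiply both by $\delta^{-D}$. This *rescaling* is again a uniform pair. A limit of rescalings along a sequence $\delta\to0$ is called a *blow-up at $z$*.

**Proposition III.2.** *Let $\mathcal U$ be a non empty set of uniform pairs which is closed under limits and rescalings. Then $\mathcal U$ contains a pair for which $S$ is a linear subspace of dimension $D$. In particular $D$ is an integer.*

**Proof.** Let $V$ be a linear subspace of least dimension containing the support of some pair of $\mathcal U$. The pairs supported in $V$ are closed under limits and rescalings, so we may assume that all the pairs of $\mathcal U$ are supported in $V$.

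Suppose that $S=V$ for some pair. By Fubini's theorem, the integral of $\nu(\overline B(z,r))$ over $z$ in the unit ball of $V$ is comparable to $r^{\dim V}$ for small $r$. Then (III.1) gives $D=\dim V$. We therefore assume that $S\ne V$ for all pairs, and derive a contradiction.

Associate to each pair the closed cone
$$
\Gamma(\nu)=\{v\in V:\ \langle v,z\rangle\le0\ \text{ for all }z\in S\}.
$$
Some pair has $\Gamma\ne\{0\}$. Indeed, start from any pair, take $w\in V\setminus S$, and let $z\in S$ be nearest to $w$. For all $y\in S$ we have $2\langle y-z,w-z\rangle\le|y-z|^2$. By Lemma III.1(a), the vector $w-z$ belongs to the cone of any blow-up at $z$.

We now choose a pair whose cone is maximal. Let
$$
I(\nu)=\int_{v\in V,\ |v|\le1}\mathrm{dist}\big(v,\Gamma(\nu)\big)\,dv .
$$
This quantity strictly decreases when the cone strictly increases. If $\nu_k\to\nu$, Lemma III.1(a) shows that every limit point of a sequence $v_k\in\Gamma(\nu_k)$ lies in $\Gamma(\nu)$. By Fatou's lemma, $I(\nu)\le\liminf I(\nu_k)$. Hence $I$ attains its minimum on $\mathcal U$ at some pair $(\nu,Q)$, and $\Gamma(\nu)\ne\{0\}$.

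Let $\xi(F)$ be the point of $F$ nearest to the origin, ties being broken by the lexicographic order. This is a Borel function of $F$, and $\xi(F)\in S$ for $Q$ almost every $F$. Define
$$
u(z)=\int e^{-\mathrm{dist}(z,F)^2}\,dQ(F),\qquad \bar\xi=\int\xi(F)\,e^{-|\xi(F)|^2}\,dQ(F)\in V .
$$
The integrals converge because $Q(|\xi|\le r)\le Cr^D$. For $z\in S$, we use **U3** and the inequality $\mathrm{dist}(z,F)\le|z-\xi(F)|$ to get
$$
u(0)=u(z)\ge e^{-|z|^2}\int e^{2\langle z,\xi\rangle}e^{-|\xi|^2}\,dQ\ge e^{-|z|^2}\big(u(0)+2\langle z,\bar\xi\rangle\big).
$$
Hence $\langle z,\bar\xi\rangle\le O(|z|^2)$ as $z\to0$ in $S$.

It follows that the cone of a blow-up of $(\nu,Q)$ at the origin contains $\bar\xi$. It also contains $\Gamma(\nu)$, so it equals $\Gamma(\nu)$ by the minimality of $I$. Thus $\bar\xi\in\Gamma(\nu)$, and
$$
|\bar\xi|^2=\int\langle\bar\xi,\xi\rangle\,e^{-|\xi|^2}dQ\le0 .
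$$
So $\bar\xi=0$.

Take a non zero $v\in\Gamma(\nu)$. The function $\langle v,\xi\rangle e^{-|\xi|^2}$ is non positive almost everywhere and has integral zero. Hence $\xi(F)$ lies in $P=V\cap v^\perp$ for $Q$ almost every $F$. By **U1** and **U2**,
$$
\nu\big(P\cap\overline B(0,1)\big)\ge Q\big(\mathrm{dist}(0,F)\le1\big)>0 .
$$
By the differentiation theorem there is a point $z\in P\cap S$ with $\nu(B(z,r)\setminus P)=o(r^D)$. Any blow-up at $z$ is supported in $P$. This contradicts the minimality of $\dim V$. ∎

## IV. PROOF OF THEOREM I.1.

The idea is to look at the first $n_k$ points of the orbit from $x$, at the scale of the closest return. In the limit one sees a random closed set. Most neighbours of $x$ have nearly the same limit law as $x$, although with their own normalization. A second blow-up removes the differences between the normalizations and produces a uniform pair.

We first describe the set of full measure. Let $X$ be the set of points of the support of $\mu$ which satisfy **H1** and the assumptions of Proposition II.3. For each $x\in X$ choose constants $L_x,c_x$ as in Lemma II.1, and a normalization $a_k^x,b_k^x$ as in Proposition II.3. Denote by $W_k^x$ the normalized variables.

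Let $(\pi_i)$ be a sequence of probability measures on $\mathbb R$ which is dense for the Lévy distance. For positive integers $A,i,j,N$, let $E(A,i,j,N)$ be the set of $x\in X$ such that $L_x\le A$, $c_x\ge1/A$, and the law of $W^x_k$ is within $1/j$ of $\pi_i$ for all $k\ge N$. These sets need not be measurable, since we only measure their closures.

For $\mu$ almost every $x$ the following three properties hold.

1. $\limsup_{r\to0}\log\mu(B(x,r))/\log r\le m$.
2. The point $x$ is a $\mu$ density point of the closure of each set $E(A,i,j,N)$ which contains it.
3. If $\nu$ is a tangent measure at $x$ and $z\in\mathrm{supp}\,\nu$, then the image of $\nu$ under $y\mapsto y-z$ is a tangent measure at $x$.

The first two follow from the differentiation theorem of Besicovitch, which is valid on Riemannian manifolds [F, 2.8 and 2.9]. The third is a theorem of Preiss ([P], see [Mat, Theorem 14.16]), applied in charts.

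Fix such a point $x$ satisfying **H1** and having a limit law. If $D(x)=0$ there is nothing to prove. Otherwise $x\in X$ by property 1. We drop the index $x$ from $a_k$, $b_k$, $W_k$, and call $W$ the limit of $W_k$.

By Proposition II.3(ii), the limit points of $(1/a_k)$ form an interval which meets $(0,\infty)$. Let $D\in(0,\infty)$ be any one of them. We will construct a uniform pair with exponent $D$ whose first component is a tangent measure at $x$.

This will prove the theorem. Indeed, the uniform pairs with the same constants whose first component is a tangent measure at $x$ are closed under limits, and by property 3 under rescalings. By Proposition III.2, $D$ is an integer and some tangent measure has for support a subspace of dimension $D$. The interval of limit points is then reduced to $D$, and $D(x)=D$.

From now on $k$ runs over a subsequence along which $a_k\to1/D$. Fix an integer $A\ge\max(L_x,1/c_x)$. For each $j$, choose a set $E_j=E(A,i_j,j,N_j)$ containing $x$. If $x'\in E_j$ and $k\ge N_j$, the laws of $W_k^{x'}$ and $W$ are within $2/j$ of each other. Moreover (II.3) gives, for all $n$ and $r$,
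$$
\min\big(1,n\mu(B(x',r))\big)\le A\,\mathbb P\big(e^{-Z_n^{x'}}<Ar\big)\qquad(x'\in E_j). \tag{IV.1}
$$

Let $r_k=e^{-b_k}$, which tends to zero. Identify the tangent space at $x$ isometrically with $\mathbb R^m$, and let $\psi_k(z)=\exp_x(r_kz)$ for $|z|<r_k^{-1/2}$. Consider the random finite sets
$$
\Xi_k=\psi_k^{-1}\big(\{Y_0,\dots,Y_{n_k-1}\}\big).
$$
Since $\mathcal F\cup\{\emptyset\}$ is compact, we may assume that $\Xi_k$ converges in distribution to a random closed set $\Xi$.

We have $d(\psi_k(z),\psi_k(z'))=(1+o(1))\,r_k|z-z'|$ uniformly. Therefore, whenever $z_k\to z$,
$$
r_k^{-1}\exp\big(-Z_{n_k}^{\psi_k(z_k)}\big)\longrightarrow\mathrm{dist}(z,\Xi)\quad\text{in distribution on }[0,\infty]. \tag{IV.2}
$$
Taking $z_k=0$, we see that $\mathrm{dist}(0,\Xi)$ has the law of $e^{-W/D}$. In particular $\Xi$ is almost surely non empty. Let $\Psi_z(r)=\mathbb P(\mathrm{dist}(z,\Xi)\le r)$. By Proposition II.3(i) there is a constant $C_1$ such that
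$$
C_1^{-1}r^D\le\Psi_0(r)\le C_1r^D\qquad(0<r\le1). \tag{IV.3}
$$

Choose $\rho>0$ with $\Psi_0(A\rho)<1/A$. Let $\nu_k$ be the restriction to $B(0,\rho)$ of the image of $n_k\mu$ under $\psi_k^{-1}$. By (IV.1) at $x'=x$, its mass is at most one for large $k$. We may therefore assume that $\nu_k$ converges to a measure $\nu$.

By stationarity, $\Xi_k$ meets a compact set $K\subset B(0,\rho)$ with probability at most $\nu_k(K)$. Lemma III.1(c) gives
$$
\mathbb P(\Xi\cap K\ne\emptyset)\le\nu(K)\qquad(K\subset B(0,\rho)\text{ compact}). \tag{IV.4}
$$
In particular $0\in\mathrm{supp}\,\nu$.

**Lemma IV.1.** *There is a constant $C_2$ such that for all $z\in\mathrm{supp}\,\nu$ close enough to the origin:*

*(a) $\nu(B(z,r))\le A\,\Psi_z(Ar)$ for all $r>0$;*

*(b) for every $r>0$ there is $r'>0$ with $\Psi_z(r)=\Psi_0(r')$ and $|\log(r'/r)|\le C_2|z|(1+|\log r|)$.*

**Proof.** Fix $j$. By property 2, the $\nu_k$ measure of the complement of $\psi_k^{-1}(\overline{E_j})$ tends to zero. On the other hand $\liminf_k\nu_k(B(z,1/j))>0$. Hence for large $k$ the open ball $B(z,1/j)$ meets $\psi_k^{-1}(\overline{E_j})$, and so it meets $\psi_k^{-1}(E_j)$.

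Letting $j$ tend to infinity slowly with $k$, we find $z_k\to z$ such that the points $x_k=\psi_k(z_k)$ satisfy (IV.1) and $W_k^{x_k}\to W$ in distribution.

Let $0<s<r$. For large $k$ we have $\psi_k(B(z,s))\subset B(x_k,rr_k)$. Since $\nu_k$ has mass at most one, (IV.1) and (IV.2) give
$$
\nu(B(z,s))\le\liminf_k\nu_k(B(z,s))\le A\,\Psi_z(Ar).
$$
This proves (a).

For (b), put $\alpha_k=a_k^{x_k}$ and $\beta_k=b_k^{x_k}-b_k$. The two variables
$$
r_k^{-1}\exp(-Z^{x_k}_{n_k})=\exp(-\alpha_kW_k^{x_k}-\beta_k),\qquad r_k^{-1}\exp(-Z^{x}_{n_k})=\exp(-a_kW_k)
$$
differ by at most $d(x,x_k)/r_k=|z_k|$. The same is therefore true of their quantiles.

Since $W$ is not constant, the quantile function of $-W$ has two continuity points at which it takes distinct values $w_1<w_2$. The corresponding quantiles $w_{i,k}$ of $-W_k^{x_k}$ converge to $w_i$, as do those of $-W_k$. Hence
$$
\limsup_k\big|\exp(\alpha_kw_{i,k}-\beta_k)-\exp(w_i/D)\big|\le|z|\qquad(i=1,2).
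$$
For small $|z|$ we take logarithms and solve for $\alpha_k$ and $\beta_k$. We find that $(\alpha_k,\beta_k)$ is bounded, and that any limit point satisfies
$$
\alpha=1/D+O(|z|),\qquad\beta=O(|z|),
$$
with constants depending only on $w_1,w_2,D$. By (IV.2), $\mathrm{dist}(z,\Xi)$ has the law of $e^{-\alpha W-\beta}$. So $\Psi_z(r)=\Psi_0(r')$ with $\log r'=(\log r+\beta)/(\alpha D)$, and (b) follows. ∎

We now perform the second blow-up. For $\delta>0$, let $\nu^\delta$ be $\delta^{-D}$ times the image of $\nu$ under $z\mapsto z/\delta$, and let $Q^\delta$ be $\delta^{-D}$ times the law of $\Xi/\delta$. By (IV.3) and Lemma IV.1(a) at $z=0$, these measures are bounded on compact sets as $\delta\to0$. Let $(\nu^*,Q^*)$ be a limit along a sequence $\delta\to0$.

Property **U1** follows from (IV.4) and Lemma III.1(c). The second part of **U2** follows from (IV.3).

Let $z\in\mathrm{supp}\,\nu^*$, and choose $z_\delta\in\mathrm{supp}\,\nu^\delta$ converging to $z$. We apply Lemma IV.1(b) at the point $\delta z_\delta$ with radius $\delta r$. Since $\delta\log\delta\to0$, we get for each fixed $r$
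$$
Q^\delta\big(\mathrm{dist}(z_\delta,F)\le r\big)=Q^\delta\big(\mathrm{dist}(0,F)\le r(1+o(1))\big).
$$
By Lemma III.1(b), the distribution functions of $\mathrm{dist}(z,F)$ and $\mathrm{dist}(0,F)$ under $Q^*$ agree at their common continuity points. This is **U3**. The same identity, together with Lemma IV.1(a) and (IV.3), gives
$$
\nu^*(B(z,r))\le\liminf_{\delta}\nu^\delta(B(z_\delta,2r))\le A\,C_1(2Ar)^D,
$$
which is the first part of **U2**.

Thus $(\nu^*,Q^*)$ is a uniform pair. The measure $\nu^*$ is not zero, and a diagonal argument in $k$ and $\delta$ shows that it is a tangent measure of $\mu$ at $x$. Theorem I.1 is proven. ∎

**Remark.** Hypothesis **H1** cannot simply be omitted. Toss a coin once, and according to the result draw all the $Y_j$ independently from one of two disjoint translates of the standard Cantor measure. Then $Z_n^x/\log n$ converges in distribution to a variable taking the two values $0$ and $\log3/\log2$.

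## V. STRANGE ATTRACTORS.

We now verify **H1**. The next proposition combines a second moment bound, as in Galatolo [G], with an estimate of rapid recurrence in the manner of Rousseau and Saussol [RS]. The use of a maximal function to localize such an estimate comes from [C].

**Proposition V.1.** *Assume* **H2**. *Then* **H1** *holds with $L=2$ at $\mu$ almost every $x$ such that $\liminf_{r\to0}\log\mu(B(x,r))/\log r>0$.*

**Proof.** Let $\gamma$ be a positive integer, let $\rho_j=j^{-\gamma}$, and consider the events
$$
\mathcal E_j=\big\{d(Y_0,Y_j)<\rho_j,\ \ \mu(B(Y_0,3\rho_j))\le j^{-2}\big\}.
$$
Let $(y_i)$ be a maximal $\rho_j$ separated subset of $\{y\in\mathrm{supp}\,\mu:\mu(B(y,3\rho_j))\le j^{-2}\}$. For large $j$ it has $O(\rho_j^{-m})$ points, and the balls $B(y_i,3\rho_j)$ have bounded overlap.

Choose functions $0\le\phi_i\le1$ equal to one on $B(y_i,2\rho_j)$, vanishing outside $B(y_i,3\rho_j)$, and with $\|\phi_i\|=O(\rho_j^{-1})$. Applying **H2** with $p$ large, we get
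$$
\mathbb P(\mathcal E_j)\le\sum_i\mathbb E\big(\phi_i(Y_0)\phi_i(Y_j)\big)\le\sum_i\mu(B(y_i,3\rho_j))^2+O(\rho_j^{-m-2}j^{-p})=O(j^{-2}).
$$
Hence the function $N_\gamma(y)=\sum_{j\ge1}\mathbb P(\mathcal E_j\mid Y_0=y)$ is $\mu$ integrable.

For almost every $x$ and every $\gamma$, the averages of $N_\gamma$ over the small balls centred at $x$ are bounded. Also, for almost every $x$, $\mu(B(x,r))\ge r^{m+1}$ for small $r$. Fix such an $x$ satisfying the assumption of the proposition. We can then choose $\gamma$ and $j_0$ so that $\mu(B(x,4\rho_j))\le j^{-2}$ for all $j\ge j_0$.

For small $r$, let $\phi$ be the average over $s\in[r,2r]$ of the indicator functions of $B(x,s)$, and let $\bar\phi=\int\phi\,d\mu$. Then $\|\phi\|=O(1/r)$ and $\bar\phi\ge\mu(B(x,r))$.

Let $J$ be the largest integer with $\rho_J\ge4r$. If $j_0\le j\le J$ and $\phi(Y_0)\phi(Y_j)\ne0$, then $\mathcal E_j$ occurs. Therefore
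$$
\sum_{j=0}^{J}\mathbb E\big(\phi(Y_0)\phi(Y_j)\big)\le j_0\,\bar\phi+\int\phi\,N_\gamma\,d\mu=O(\bar\phi).
$$
Since $J$ is of order $r^{-1/\gamma}$, **H2** with $p$ large also gives
$$
\sum_{j>J}\big|\mathrm{Cov}(\phi(Y_0),\phi(Y_j))\big|=O(r^{-2}J^{1-p})=O(r^{m+1})=O(\bar\phi).
$$
Thus $\sum_{j<n}\phi(Y_j)$ has mean $n\bar\phi$ and variance $O(n\bar\phi)$, uniformly in $n$ and in small $r$. This sum vanishes when $\tau(x,2r)\ge n$. By Chebyshev's inequality,
$$
\mathbb P(\tau(x,2r)\ge n)\le\frac{O(1)}{n\,\mu(B(x,r))},
$$
which implies **H1**. ∎

Under **H3** we reach the same conclusion by inducing, a method introduced for return time statistics in [BSTV].

**Proposition V.2.** *Assume* **H3**. *Then* **H1** *holds at $\mu$ almost every point.*

**Proof.** We use the coding theorem of Sarig [S2], extended to all dimensions by Ben Ovadia [B]. It provides a two sided topological Markov shift $(\Sigma,\sigma)$ on a countable alphabet, and a Hölder map $\pi:\Sigma\to\Omega$ with $\pi\circ\sigma=T\circ\pi$, having the following properties. The measure $\mu$ is the image of an ergodic measure $\hat\mu$. The map $\pi$ preserves the entropy of every invariant probability measure. The unstable space at $\pi(\omega)$ is given by a Hölder function of $\omega\in\Sigma$.

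It follows that $\hat\mu$ is an equilibrium measure of a bounded Hölder potential on the irreducible component which carries it. In the SRB case the potential is minus the logarithm of the unstable Jacobian, and one uses Ruelle's inequality and the entropy formula.

By the theorem of Buzzi and Sarig [BS] (see [S1] for the reduction to one sided shifts), the conditional probability $g(\omega)$ of $\omega_0$ given $\omega_1,\omega_2,\dots$ satisfies
$$
|\log g(\omega)-\log g(\omega')|\le C\theta^n\quad\text{if }\omega_i=\omega_i'\text{ for }0\le i\le n,
$$
for some constants $C$, $\theta<1$, and all $n\ge1$.

Fix a symbol whose cylinder $\Sigma_0$ has positive measure. Let $\hat\mu_0$ be the normalized restriction of $\hat\mu$ to $\Sigma_0$, let $\mu_0$ be its image under $\pi$, and let $\sigma_0$ be the first return map. By the above bound, the one sided version of $\sigma_0$ is a Gibbs-Markov map with full branches. The sequence of return words is therefore exponentially $\psi$-mixing (see [AD]).

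If $\phi$ is Lipschitz on $\Omega$, then $\phi\circ\pi$ can be uniformly approximated by a function of the return words with indices between $-j/3$ and $j/3$. The error is $\|\phi\|$ times an exponentially small factor. Hence the stationary sequence $Y'_j=\pi\circ\sigma_0^j$ on $(\Sigma_0,\hat\mu_0)$ satisfies **H2**.

Since $\mu_0\ll\mu$, the ratio $\mu_0(B(x,r))/\mu(B(x,r))$ has a positive finite limit at $\mu_0$ almost every $x$. In particular $\mu_0$ has the same dimension as $\mu$, which is positive because the entropy is positive ([LY], [BPS]). Let $\tau'$ denote the entrance times of $(Y'_j)$. By Proposition V.1, for $\mu_0$ almost every $x$ the variables $\mu(B(x,r))\,\tau'(x,2r)$ are tight under $\hat\mu_0$ as $r\to0$.

For $\omega\in\Sigma$, let $t_0<t_1<\cdots$ be the non negative times at which its orbit visits $\Sigma_0$. By the ergodic theorem, $R(\omega)=\sup_jt_j/(j+1)$ is finite almost surely. We have
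$$
\tau(x,2r)(\pi\omega)\le R(\omega)\,\big(1+\tau'(x,2r)(\sigma^{t_0}\omega)\big).
$$
The law of $\sigma^{t_0}\omega$ under $\hat\mu$ is absolutely continuous with respect to $\hat\mu_0$, and such a change of measure preserves tightness. Hence **H1** holds at $\mu_0$ almost every $x$. As the symbol varies, $\mu$ is a countable convex combination of the measures $\mu_0$, and the result follows. ∎

Theorem I.2 follows from Theorem I.1 and Propositions V.1 and V.2.

**Proof of Corollary I.3.** Let $\lambda_1\ge\dots\ge\lambda_u>0>\lambda_{u+1}\ge\dots\ge\lambda_m$ be the exponents. Since $\mu$ is an SRB measure, its unstable dimension is $u$ and $h=\lambda_1+\dots+\lambda_u$. By the Ledrappier-Young formula for $T^{-1}$ [LY] and by [BPS], there are numbers $\gamma_i\in[0,1]$ such that
$$
h=\sum_{i>u}\gamma_i|\lambda_i|,\qquad D=u+\sum_{i>u}\gamma_i .
$$
Consequently $e=\sum_{i>u}(1-\gamma_i)|\lambda_i|$. On a surface $h+e=\lambda$, so that $e<\lambda$.

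If $e=0$, the entropy formula holds for both $T$ and $T^{-1}$. By a theorem of Ledrappier [L], a hyperbolic measure with this property is absolutely continuous.

If $e>0$, the above formulas give
$$
0<D-u\le h/\lambda,\qquad 0<m-D\le e/\lambda .
$$
One of the two upper bounds is smaller than one. Hence $D$ is not an integer, and Theorem I.2 applies. ∎

**Remark.** The last assertion of Theorem I.1 also excludes some measures of integer dimension. Suppose that the support of $\mu$ is uniformly disconnected. This means that for some $\eta>0$, no two distinct points $y,y'$ of the support are joined by a finite chain in the support with steps smaller than $\eta\,d(y,y')$. Then the support of a tangent measure cannot contain a line. Under **H2** or **H3**, there is therefore no limit law at almost any point of positive dimension.

We end with a consequence for the estimator of dimension examined in [ADH]. It is based on the mean excess of $-\log d(x,\cdot)$ above the level $-\log r$, namely
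$$
\mathcal M(x,r)=\frac1{\mu(B(x,r))}\int_0^r\mu(B(x,s))\,\frac{ds}s ,
$$
which is meant to approximate $1/D(x)$. The statement involves only the measure, and is close in spirit to [P]. It shows that the failure observed in [ADH] is general.

**Corollary V.3.** *Let $\mu$ be any Borel probability measure on $\Omega$. At $\mu$ almost every $x$ where $D(x)$ exists and is not an integer, the function $r\mapsto\mu(B(x,r))$ is not regularly varying at zero, and $\mathcal M(x,r)$ does not converge to $1/D(x)$ as $r\to0$.*

**Proof.** Take the $Y_j$ independent with distribution $\mu$. Then **H1** holds with $L=1$ on the support of $\mu$.

Suppose that $\mu(B(x,r))$ is regularly varying. Its index is then $D(x)>0$, and we can choose $b_n$ with $n\mu(B(x,e^{-b_n}))\to1$. This gives
$$
\mathbb P(Z_n^x\le b_n+s)\longrightarrow\exp\big(-e^{-D(x)s}\big).
$$
By Theorem I.1, this can happen only on a null set of points of non integer dimension. Finally, by Karamata's theorem [BGT, Theorem 1.6.1], the convergence of $\mathcal M(x,r)$ to a positive finite limit implies regular variation. ∎
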